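\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CAT}{CAT}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\pt{{\rm pt}}
\def\m{\medskip}

\begin{document}

\title[Higher complexities of groups of type $F$]{On the rationality conjecture for higher topological complexities of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
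The rationality conjecture of Farber and Oprea predicts that the higher topological complexities $\TC_n(X)$ eventually form an arithmetic progression. We disprove it for finite aspherical complexes, that is, for groups of type $F$. For each odd prime $p$ we construct such a complex whose complexities detect the powers of $p$, so that their generating function is not rational. We also construct closed aspherical $7$-manifolds for which $\TC_n-7n$ is periodic with any prescribed odd period $r\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{R} Rudyak attached to a path connected space $X$ its higher topological complexities $\TC_n(X)$, $n\ge 2$, and asked which sequences occur in this way. Farber and Oprea \cite{FO}, in their study of aspherical spaces, formed the series
$$
F_X(x)=\sum_{n\ge 1}\bigl(\TC_{n+1}(X)-1\bigr)x^n .
$$
In their examples it equals $P(x)/(1-x)^2$ for a polynomial $P$ with $P(1)=\cat X$. In other words, $\TC_{n+1}(X)-\TC_n(X)=\cat X$ for large $n$. The assertion that this always holds for finite complexes is known as the rationality conjecture. Farber, Kishimoto and Stanley \cite{FKS} found a simply connected complex with $P(1)\neq\cat X$, and proposed a weak form of the conjecture in which only the denominator is prescribed.

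The aspherical case is a question about groups of type $F$, the groups with a finite classifying space. Here the mechanism of \cite{FKS} is not available, because $\cat(X^n)=n\cat X$, see \cite{D19}. The conjecture holds for right-angled Artin groups, orientable surface groups and Higman's group \cite{FO}, and for torsion-free hyperbolic groups and certain relatively hyperbolic groups \cite{HL}. Hughes and Li \cite{HL} record the general case as open. We show that both forms of the conjecture fail for groups of type $F$.

\begin{thm}\label{t:A}
For every odd prime $p$ there is a finite aspherical complex $X$ of dimension $15$ such that, for all $n\ge2$,
$$
\TC_n(X)=\begin{cases}15n&\text{if $p\mid n$ or $n-1\in\{1,p,p^2,\ldots\}$,}\\ 15n+1&\text{otherwise.}\end{cases}
$$
The series $F_X$ is not a rational function. It has the unit circle as a natural boundary.
\end{thm}

\begin{thm}\label{t:B}
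For every odd $r\ge3$ there is a closed oriented aspherical $7$-manifold $M$ such that, for all $n\ge2$,
$$
\TC_n(M)=\begin{cases}7n&\text{if $r\mid n$,}\\ 7n+1&\text{otherwise.}\end{cases}
$$
\end{thm}

Both results come from one construction, Theorem~\ref{t:main}. A free circle action pushes the complexity below the dimension bound, see Grant \cite{G}. We use an action with exceptional orbits of multiplicity $q$. The top obstruction then concentrates on the exceptional set, where it becomes the $n$th power of an inhomogeneous homology class, taken modulo $q$. There is much freedom in the choice of this class, and its powers produce the numbers $n$ and $\binom{n-1}{j}$.

\m Throughout the paper we normalize as in \cite{R}. So $\TC_n(X)$ is the Schwarz genus of the diagonal $X\to X^n$, and $\TC_n(X)\le n\dim X+1$. This exceeds by one the invariant of \cite{FO,FKS,HL}. We put $s=n-1$, number the factors of an $n$-fold product by $0,\ldots,s$, and write $y_i$ for the pullback of a cohomology class $y$ from the $i$th factor. Coefficients are integral unless shown, and $\Z_q=\Z/q\Z$.

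\section{The diagonal orbit space of a group}

\begin{defin}
Let $\Gamma$ be a group, $G=\Gamma^n$, and $\Delta\subset G$ the diagonal. Let $E$ be the simplicial set whose $i$-simplices are all $(i+1)$-tuples of elements of $G/\Delta$. It is a contractible $G$-complex. We put $D_n\Gamma=E/G$ and denote by
$$
\kappa: BG\simeq EG\times_GE\longrightarrow D_n\Gamma
$$
the projection.
\end{defin}

\begin{rems}\label{r:D}
1. The complex $E$ is a classifying space for the family of subgroups generated by $\Delta$, as used in \cite{FGLO,FO}.

2. The normal subgroup $1\times\Gamma^s$ acts simply transitively on $G/\Delta$. Dividing by it first, we get $D_n\Gamma=(N\Gamma)^s/\Gamma$, where $N\Gamma$ is the nerve and $\Gamma$ acts by simultaneous conjugation. In these terms $\kappa$ is the map from the Borel construction to the orbit space. It is natural in $\Gamma$ and compatible with direct products.

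3. Let $Z\subset\Gamma$ be central. We identify $Z$ with its diagonal copy in $\Gamma^n$. This copy acts trivially on $E$, so $\kappa$ factors through $B(\Gamma^n/Z)$, which is the Borel construction for the action of $\Gamma/Z$ on $(N\Gamma)^s$. The resulting map $B(\Gamma^n/Z)\to D_n\Gamma$ is also called $\kappa$.

4. If $\Gamma$ is abelian, then $D_n\Gamma=B\Gamma^s$ and $\kappa$ is induced by the homomorphism $(g_0,\ldots,g_s)\mapsto(g_1-g_0,\ldots,g_s-g_0)$. By naturality, for any $\Gamma$ and any $y\in H^1(\Gamma)$ the classes $y_i-y_0$ lie in the image of $\kappa^*$.

5. The ring $\Z_q$ is self-injective. Hence $H^i(-;\Z_q)=\Hom(H_i(-;\Z_q),\Z_q)$, and a class modulo $q$ lies in the image of $\kappa^*$ if and only if it vanishes on the kernel of $\kappa_*$ in homology modulo $q$.
\end{rems}

The following test is a variant of those in \cite{CoF,FO}. For abelian fundamental groups it is used in \cite{CV,CCGHV}.

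\begin{prop}\label{p:test}
Let $X$ be a finite aspherical complex with fundamental group $\Gamma$.

{\rm(a)} If $\kappa_*$ is non-zero on $H_i(X^n;R)$ for some ring $R$, then $\TC_n(X)\ge i+1$.

{\rm(b)} Suppose that $X$ is obtained by attaching a compact connected oriented $d$-manifold $M_1$, along its boundary, to a complex of dimension at most $d-2$, and that $\pi_1M_1\to\Gamma$ is onto. Let $[X]\in H_d(X)\cong H_d(M_1,\partial M_1)$ be the fundamental class. If $\kappa_*([X]^{\times n})=0$, then $\TC_n(X)\le nd$.
\end{prop}

\begin{proof}
By \cite[Theorem 3.1]{FO}, we have $\TC_n(X)\le i$ if and only if there is a $G$-map from the universal cover $\widetilde X^n$ to the skeleton $E^{(i-1)}$. All $G$-maps $\widetilde X^n\to E$ are $G$-homotopic, and they induce $\kappa$. This gives (a).

For (b), choose a cellular $G$-map $f:\widetilde X^n\to E$. The skeleton $E^{(nd-1)}$ is $(nd-2)$-connected, and its next homotopy group is the $G$-module $I=C_{nd}(E)/\partial C_{nd+1}(E)$. The only obstruction to a $G$-map $\widetilde X^n\to E^{(nd-1)}$ is the class $o\in H^{nd}(X^n;I)$ of the cocycle
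$$
C_{nd}(\widetilde X^n)\stackrel{f}\longrightarrow C_{nd}(E)\longrightarrow I .
$$
The complement of $(\Int M_1)^n$ in $X^n$ has dimension at most $nd-2$. By excision and Lefschetz duality, evaluation on $[X]^{\times n}$ is therefore an isomorphism
$$
H^{nd}(X^n;I)\cong H_0(M_1^n;I)=I_G=C_{nd}(D_n\Gamma)/\partial C_{nd+1}(D_n\Gamma).
$$
It sends $o$ to the class of a cycle representing $\kappa_*([X]^{\times n})$. So $o=0$.
\end{proof}

\section{Actions with isolated singular points}

\begin{defin}
Let $Z$ be a central subgroup of $\Gamma$ that is trivial or infinite cyclic, and put $Q=\Gamma/Z$. Let $\{P_j\}$ be a finite non-empty family of subgroups containing $Z$, such that the groups $\bar P_j=P_j/Z$ have no elements of order two. We call $(\Gamma,Z,\{P_j\})$ {\em admissible of dimension $m$} if $Q$ acts by cellular isometries on an $m$-dimensional piecewise hyperbolic $\CAT(-1)$ complex $\cC$, with finitely many isometry types of cells, in the following way. The points with non-trivial stabilizer are vertices, called {\em singular}, and the $\bar P_j$ are the stabilizers of a set of representatives of their orbits.
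\end{defin}

Such actions are supplied by relative strict hyperbolization \cite{CD,DJW}. We use it in the form given in \cite[Section 4, (A), (C), (D)]{Be}.

\begin{prop}\label{p:hyp}
Let $W$ be a compact connected oriented PL manifold of dimension $m\ge 3$ with non-empty boundary. There are a compact connected oriented PL manifold $W'$ with the same boundary and a map $h:W'\to W$, equal to the identity on the boundary, with the following properties. Each boundary component of $W'$ is $\pi_1$-injective. Coning off each boundary component of the universal cover of $W'$ gives a piecewise hyperbolic $\CAT(-1)$ complex $\cC$, with finitely many isometry types of cells, on which $\pi_1W'$ acts by cellular isometries. \qed
\end{prop}

The map $h$ has degree one. If we attach to each boundary component of $W'$ a classifying space of its fundamental group, the result is aspherical, because its universal cover is homotopy equivalent to $\cC$.

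\m The next proposition describes the kernel of $\kappa_*$. The idea of separating the diagonal family by means of malnormal subgroups comes from \cite{D20,HL}.

\begin{prop}\label{p:ker}
Let $(\Gamma,Z,\{P_j\})$ be admissible of dimension $m$, and let $i>2n$. Suppose that $x\in H_i(\Gamma^n/Z;R)$ satisfies $\kappa_*x=0$.

{\rm(a)} If $Z=1$, then $x$ is the sum of a class coming from $\Delta$ and of the images of classes $x_j\in H_i(P_j^n;R)$ with $\kappa_*x_j=0$ in $H_i(D_nP_j;R)$.

{\rm(b)} If $Z\cong\Z$ and $i\ge m+n$, then $x$ is the sum of the images of classes $x_j\in H_i(P_j^n/Z;R)$ with $\kappa_*x_j=0$ in $H_i(D_nP_j;R)$.
\end{prop}

\begin{proof}
By \cite{Br}, every element of $Q$ has a fixed point or an axis in $\cC$, and the translation lengths form a discrete set. The fixed set of a non-trivial element is convex and discrete, so it has at most one point. Axes are unique because $\cC$ is $\CAT(-1)$. Elements of finite order have fixed points, so $Q$ has no elements of order two. The stabilizer of an axis acts faithfully on it, and hence without reflections. It is therefore infinite cyclic.

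Let $v$ range over the singular vertices and the axes, and let $P_v\subset\Gamma$ be the preimage of the stabilizer of $v$. We have shown that each non-trivial $g\in Q$ stabilizes exactly one $v$. The centralizer of $g$ then stabilizes the same $v$. Put
$$
\cN=(N\Gamma)^s,\qquad \cN_1=\bigcup_v(NP_v)^s,\qquad \cN_0=(NZ)^s .
$$
A simplex of $\cN$ is an array of elements of $\Gamma$. If $g\ne1$ fixes it, then the images in $Q$ of all its entries commute with $g$. So $Q$ acts freely on the simplices outside $\cN_1$. Also, any two of the subcomplexes $(NP_v)^s$ meet exactly in $\cN_0$.

We omit $R$ and write $H^Q$ for Borel homology, so that $x\in H^Q_i(\cN)$. By freeness, $H^Q_*(\cN,\cN_1)\to H_*(\cN/Q,\cN_1/Q)$ is an isomorphism. Compare the exact sequences of the two pairs. We see that $x$ comes from a class $x'\in H_i^Q(\cN_1)$, and that after correcting $x'$ by a boundary we may assume that it maps to zero in $H_i(\cN_1/Q)$. Next,
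\begin{equation}\label{eq:sum}
\begin{aligned}
H_i^Q(\cN_1,\cN_0)&=\bigoplus_v H_i(P_v^n/Z,\ \bar P_v\times Z^s),\\
H_i(\cN_1/Q,\cN_0)&=\bigoplus_vH_i(D_nP_v,\cN_0),
\end{aligned}
\end{equation}
with one summand for each orbit. If $v$ is an axis, then $P_v^n/Z$ and $\bar P_v\times Z^s$ are free abelian of rank less than $2n$. So its summand in the first line is zero.

We claim that the remaining components of $x'$ lift to classes $x_j\in H_i(P_j^n/Z)$. If $Z=1$, this holds because the diagonal is a retract of $P_j^n$. If $Z\cong\Z$, consider
\begin{equation}\label{eq:per}
\bigoplus_jH_t(\bar P_j\times Z^s)\longrightarrow H_t(Q\times Z^s).
\end{equation}
Since $Q$ acts freely on all cells of $\cC$ other than the singular vertices, this map is injective for $t\ge m+s$ and onto for $t>m+s$. The boundaries of the components of $x'$ form an element of its kernel for $t=i-1$. So they vanish, which proves the claim.

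Now $x'-\sum x_j$ comes from $H^Q_i(\cN_0)=H_i(Q\times Z^s)$. By \eqref{eq:sum}, the class $\kappa_*x_j$ vanishes in $H_i(D_nP_j,\cN_0)$. Since $H_i(\cN_0)=0$, it vanishes in $H_i(D_nP_j)$. This proves (a). In case (b) the map \eqref{eq:per} is onto for $t=i$, and $\kappa_*$ kills the image of $H_i(\bar P_j\times Z^s)$, again because $H_i(\cN_0)=0$. So the remainder can be absorbed into the $x_j$.
\end{proof}

For a tuple $J=(j_0,\ldots,j_s)$ of indices put $P_J=P_{j_0}\times\cdots\times P_{j_s}$.

\begin{prop}\label{p:high}
Let $(\Gamma,Z,\{P_j\})$ be admissible of dimension $m$, with $Z\cong\Z$ and $\cd P_j\le m+1$ for all $j$. Then for $i\ge n(m+1)$ the inclusions induce an isomorphism
$$
\bigoplus_JH_i(P_J/Z;R)\cong H_i(\Gamma^n/Z;R).
$$
\end{prop}

\begin{proof}
The group $\Gamma^n/Z$ acts on the contractible complex $\cC^n$. Let $\mathcal S$ be the set of singular vertices. The left side is the Borel homology of $\mathcal S^n$. Consider a product cell in which exactly $a<n$ factors are singular vertices. Its dimension is at most $(n-a)m$. Its stabilizer is isomorphic to a product of $a$ of the groups $P_j$ with $\Z^{n-a-1}$, and has cohomological dimension at most $a(m+1)+n-a-1$. These two bounds add up to $n(m+1)-1$. So the Borel homology of $(\cC^n,\mathcal S^n)$ vanishes in degrees at least $n(m+1)$.
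\end{proof}

\section{Higher complexity and exceptional orbits}

\begin{thm}\label{t:main}
Let $Y$ be a closed connected oriented smooth manifold whose fundamental group $K$ has a finite classifying complex $BK$. Let $\eta$ be a complex vector bundle over $Y$, with total Chern class $c(\eta)$, and let $\xi\in H_*(K)$ be the image of $c(\eta)^{-1}\frown[Y]$. Let $q\ge3$ be odd, and choose $k\ge2$ with $k>\operatorname{rank}\eta$ and
$$
d:=\dim Y+2k+1\ge\dim BK+4 .
$$
Then there is a finite aspherical complex $X$ of dimension $d$ such that, for all $n\ge2$,
$$
\TC_n(X)=\begin{cases}nd&\text{if $\kappa_*(\xi^{\times n})$ is divisible by $q$ in $H_*(D_nK)$,}\\ nd+1&\text{otherwise.}\end{cases}
$$
If $Y$ is aspherical, then $X$ can be taken to be a closed oriented PL manifold.
\end{thm}

We first construct $X$. Put $m=d-1$, and add trivial lines to $\eta$ to get a bundle $\nu$ of rank $k$. Regard $\Z_q$ as a subgroup of the unit circle $\T\subset\C$, acting on $\nu$ by scalars. The sphere bundle $V_0=S(\nu\oplus\R)$ is a closed oriented $m$-manifold. The action on it is free away from the two pole sections $Y_0$ and $Y_1$.

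A trivial line in $\nu$ gives an inclusion $Y\times S^2\subset V_0$. Let $\Theta\subset S^2$ be the union of the $q$ meridians through the $q$th roots of unity, and let $U$ be a closed invariant regular neighborhood of $Y\times\Theta$. The codimension of $Y\times\Theta$ is $2k-1\ge3$. Hence $\partial U$ and $V_0\setminus\Int U$ are connected, and $\pi_1\partial U\cong\pi_1U$. Apply Proposition~\ref{p:hyp} to
$$
W=(V_0\setminus\Int U)/\Z_q .
$$
Pull the covering $V_0\setminus\Int U\to W$ back along $h:W'\to W$, and glue $U$ back in. We get a closed oriented $\Z_q$-manifold $V$. Put
$$
M=V\times_{\Z_q}\T=M_1\cup M_2,\qquad M_2=U\times_{\Z_q}\T ,
$$
where $M_1$ is a flat circle bundle over $W'$. The group $\T$ acts on the closed oriented $d$-manifold $M$ through the second factor.

The space $\Theta\times_{\Z_q}\T$ is the standard aspherical $2$-complex of the group
$$
L=\langle g_0,g_1\mid g_0^q=g_1^q\rangle ,
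$$
in which $g_0$ and $g_1$ are the circles over the poles. So $\Lambda:=\pi_1M_2=\pi_1\partial M_2=K\times L$. By van Kampen's theorem, $\Gamma:=\pi_1M=\pi_1M_1$. The class $g_0^q$ of a principal orbit generates a central subgroup $Z\cong\Z$ of $\Gamma$, and $\Gamma/Z=Q:=\pi_1W'$. The group $\Lambda$ is the preimage of $\pi_1\partial W'=K\times(\Z_q*\Z_q)$. As $q$ is odd, $(\Gamma,Z,\{\Lambda\})$ is admissible of dimension $m$. Likewise $(L,Z,\{\langle g_0\rangle,\langle g_1\rangle\})$ is admissible of dimension $1$, by the action on the Bass--Serre tree.

Take $B\Lambda=BK\times BL$, a finite complex of dimension at most $d-2$. Choose a classifying map $M_2\to B\Lambda$, cellular on $\partial M_2=\partial M_1$, and define
$$
X=M_1\cup_{\partial M_1}B\Lambda .
$$
The universal cover of $X$ is $\widetilde W'\times\R$ with a contractible complex attached along each boundary component. It is homotopy equivalent to $\cC$, so $X=B\Gamma$. The natural map $M\to X$ sends $[M]$ to $[X]$. If $Y$ is aspherical, then so is $M_2$, and $M\to X$ is a homotopy equivalence.

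\m For $J=(j_0,\ldots,j_s)\in\{0,1\}^n$ put $L_J=\langle g_{j_0}\rangle\times\cdots\times\langle g_{j_s}\rangle$. Then $L_J/Z\cong\Z^s\times\Z_q$. Let $\ell_{2i+1}\in H_{2i+1}(\Z_q)$ be the class of the standard lens space, and let $\xi_{n,j}$ be the component of $\xi^{\times n}$ of degree $n\dim Y-2j$. The next proof uses the classical cobordism of Conner and Floyd \cite{CF}.

\begin{prop}\label{p:loc}
The image of $[X]^{\times n}$ in $H_{nd}(\Gamma^n/Z)$ equals the image of the class
$$
\zeta=\sum_{j\ge0}\xi_{n,j}\times\lambda_j\in H_{nd}(K^n\times L^n/Z)=H_{nd}(\Lambda^n/Z).
$$
Here $\lambda_j$ is a sum over all $J\in\{0,1\}^n$, with suitable signs, of the images of $[T^s]\times\ell_{2(nk+j)+1}\in H_*(L_J/Z)$.
\end{prop}

\begin{proof}
Let $\T$ act diagonally on $M^n$. The Borel construction $M^n_{h\T}$ has fundamental group $\Gamma^n/Z$. The non-free part of $M$ consists of the two submanifolds $Y_j\times\T/\Z_q$. Near each of them $M$ is $\nu\times T^1$, where $T^1=\T/\Z_q$ and $\T$ acts on $\nu$ by scalars. So the non-free part of $M^n$ consists of $2^n$ copies of $Y^n\times T^n$, indexed by $J$. After a change of coordinates, $T^n=T^s\times T^1$ with trivial action on $T^s$. The Borel construction of the $J$th copy is thus $Y^n\times T^s\times B\Z_q$, with fundamental group $K^n\times L_J/Z$.

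Let $\T$ act on $M^n\times D^2$, by rotation on the disc. Remove an invariant tubular neighborhood of the non-free part, which lies in $M^n\times0$, and divide by $\T$. We get a compact oriented manifold with a map to $M^n_{h\T}$. One part of its boundary is $(M^n\times S^1)/\T=M^n$, mapped by the inclusion of the fibre. The rest consists, for each $J$, of
$$
(S(\mu)\times T^n)/\T=S(\mu)/\Z_q\times T^s,\qquad \mu=\nu^{\times n}\oplus\C ,
$$
mapped through $Y^n\times B\Z_q\times T^s$.

It remains to find the class of $S(\mu)/\Z_q$ in $H_*(Y^n\times B\Z_q)$. The bundle $\mu$ has rank $nk+1$. The Segre class formula \cite[Sections 3.1--3.2]{Fu} says that the projectivization $\mathbb P(\mu)$, with its tautological line bundle, represents
$$
\sum_j\bigl((c(\mu)^{-1})_j\frown[Y^n]\bigr)\times[\C P^{nk+j}]\in H_*(Y^n\times\C P^\infty),
$$
where the subscript denotes the component of degree $2j$. Now $S(\mu)/\Z_q\to\mathbb P(\mu)$ is pulled back from the circle bundle $B\Z_q\to\C P^\infty$, whose transfer sends $[\C P^i]$ to $\ell_{2i+1}$. Since $c(\mu)=c(\eta)^{\times n}$, the formula follows.
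\end{proof}

\begin{prop}\label{p:lambda}
We have $q\lambda_j=0$, and there is a class $\theta_j\in H^*(D_nL;\Z_q)$, of the same degree as $\lambda_j$, with $\langle\theta_j,\kappa_*\lambda_j\rangle=1$.
\end{prop}

\begin{proof}
The first claim is clear. The degree of $\lambda_j$ is $i=n+2nk+2j>2n$. So Proposition~\ref{p:high} gives
$$
H_i(L^n/Z;\Z_q)=\bigoplus_JH_i(L_J/Z;\Z_q).
$$
Choose a non-constant tuple $J$. Project to its summand, and then apply a homomorphism to $\Z_q$ that takes the $J$th term of $\lambda_j$ to $1$. By Proposition~\ref{p:ker}(b), the kernel of $\kappa_*$ lies in the summands of the two constant tuples. So our homomorphism vanishes on this kernel, and Remark~\ref{r:D}.5 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that $\kappa_*([X]^{\times n})=0$ if and only if $\kappa_*\zeta=0$ in $H_{nd}(D_n\Lambda)$. The ``if'' part follows from Proposition~\ref{p:loc} and naturality. Conversely, let $\kappa_*([X]^{\times n})=0$. By Proposition~\ref{p:ker}(b), the image of $\zeta$ in $H_{nd}(\Gamma^n/Z)$ is also the image of a class $\zeta'\in H_{nd}(\Lambda^n/Z)$ with $\kappa_*\zeta'=0$. By Proposition~\ref{p:high}, $\zeta'=\zeta$.

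Now $D_n\Lambda=D_nK\times D_nL$ and
$$
\kappa_*\zeta=\sum_j\kappa_*\xi_{n,j}\times\kappa_*\lambda_j .
$$
If every $\kappa_*\xi_{n,j}$ is divisible by $q$, this sum is zero. If the sum is zero, its slant product with $\theta_j$ shows that $\kappa_*\xi_{n,j}$ vanishes modulo $q$. By Proposition~\ref{p:test}, we get $\TC_n(X)\le nd$ when $\kappa_*(\xi^{\times n})$ is divisible by $q$, and $\TC_n(X)=nd+1$ otherwise.

It remains to prove that $\TC_n(X)\ge nd$ in all cases. Let $\chi\in H^1(\Gamma;\Q)$ be given by the bundle $M\to\T/\Z_q$ with fibre $V$. Let $\omega\in H^m(Q;\Q)$ be the pullback of the orientation class under the collapse
$$
BQ=W'\cup B(\Lambda/Z)\longrightarrow W'/\partial W'.
$$
Then $\omega$ vanishes on $\Lambda/Z$, and $\langle\omega,[V]\rangle=\pm q$. The class
$$
\prod_{i=0}^s\omega_i\ \prod_{i=1}^s(\chi_i-\chi_0)\in H^{nd-1}(\Gamma^n/Z;\Q)
$$
vanishes on $\Lambda^n/Z$, and takes the value $\pm q^n$ on $[V]\times[M]^{\times s}$. By Proposition~\ref{p:ker}(b), the map $\kappa_*$ does not kill $[V]\times[M]^{\times s}$. Now apply Proposition~\ref{p:test}(a).
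\end{proof}

\section{An example: closed manifolds}

\begin{proof}[Proof of Theorem~\ref{t:B}]
In Theorem~\ref{t:main} take $Y=T^2$, a line bundle $\eta$ of degree $-r$, $q=r^2$ and $k=2$. Then $d=7$, the space $X$ is a closed manifold, and
$$
\xi=[T^2]+r\,[\pt].
$$
By Remark~\ref{r:D}.4, we have $D_n\Z^2\simeq T^{2s}$. The top component of $\xi^{\times n}$ has degree $2n>2s$, so it maps to zero. The components of degree less than $2s$ are divisible by $r^2$. The component of degree $2s$ is
$$
r\sum_{i=0}^s[T^2]^{\times i}\times[\pt]\times[T^2]^{\times(s-i)} .
$$
Regard $T^2$ as an elliptic curve. On each of these $n$ subtori the map $\kappa$ is an isomorphism of complex tori, so it preserves orientation. Hence this component maps to $nr\,[T^{2s}]$, which is divisible by $r^2$ exactly when $r\mid n$.
\end{proof}

\section{An example: powers of a prime}

Fix an odd prime $p$ and put $q=p^2$. We look for homology classes $u,a,b$ that behave in $D_nK$ like commuting variables subject to $ua^s=ub^s=0$. The class $u(a+b)^s$ will then vanish modulo $p$ exactly when $s$ is a power of $p$.

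Let $\Sigma$ be a closed oriented surface of genus two, and put
$$
A_0=\Sigma\times S^1_a\times S^1_b,\qquad A_1=A_2=T^2\times S^1,\qquad S=S^2\times S^3\times S^3\times S^1 .
$$
Choose maps of degree one $\phi:\Sigma\to S^2$, $\psi:\Sigma\times S^1\to S^3$, $\phi':T^2\to S^2$ and $\psi':T^2\times S^1\to S^3$. Map $A_0$, $A_1$, $A_2$ to $S$ by
\begin{align*}
(x,t,t')&\mapsto(\phi(x),\psi(x,t),\psi(x,t'),*),\\
(x,t)&\mapsto(\phi'(x),\psi'(x,t),*,*),\\
(x,t)&\mapsto(\phi'(x),*,\psi'(x,t),*),
\end{align*}
respectively. Since $\dim S=9$, these maps are homotopic to disjoint smooth embeddings. Let $A$ be the union of disjoint closed tubular neighborhoods of the images. Apply Proposition~\ref{p:hyp} to $S\setminus\Int A$ and glue $A$ back in. We get a closed $9$-manifold $S'$ and a map $h:S'\to S$ that is the identity on $A$.

The codimensions are at least $5$, so the boundary components of $A$ have fundamental groups $P_j=\pi_1A_j$. Therefore $S'$ is aspherical. Put $K_0=\pi_1S'$. Then $(K_0,1,\{P_0,P_1,P_2\})$ is admissible.

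A map of degree one is onto in homology, so $h_*:H_*(S',A)\to H_*(S,A)$ is onto. Hence a class in $H_*(A)$ that dies in $S$ also dies in $S'$. Define $u,a,b\in H_*(K_0)$ as the images of $[\Sigma]$, $[\Sigma\times S^1_a]$, $[\Sigma\times S^1_b]$. Computing in $S^2\times S^3\times S^3$, which has no homology in degree $4$, we obtain the following relations in $H_*(K_0)$:
\begin{equation}\label{eq:rel}
\begin{gathered}
{}[A_0]=0,\qquad [A_1]=a,\qquad [A_2]=b,\\
\text{and $u$ is the class of $T^2\times\pt$ in both $A_1$ and $A_2$.}
\end{gathered}
\end{equation}

Call a cross product of $n$ classes a {\em word of type $j$} if one factor is $u$, exactly $j$ factors are $a$, and the other $s-j$ factors are $b$. There are $n\binom sj$ words of type $j$. One of them is $w_j=u\times a^{\times j}\times b^{\times(s-j)}$.

\begin{prop}\label{p:swap}
If $w$ is a word of type $j$, then $\kappa_*w=\pm\kappa_*w_j$. Moreover, $\kappa_*w_0=\kappa_*w_s=0$.
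\end{prop}

\begin{proof}
Let $S^1_a$ act diagonally on $A_0^n$. For $y\in H_*(A_0^n)$, the swept class $[S_a^1]\cdot y$ dies in $A_0^n/S^1_a$. By Remark~\ref{r:D}.3 it is killed by $\kappa_*$. Take for $y$ a cross product of the classes $[\Sigma]$, $[\Sigma\times S_a^1]$, $[\Sigma\times S_b^1]$ in which $[\Sigma]$ occurs exactly twice. Sweeping satisfies the Leibniz rule, and it takes these three classes to $\pm[\Sigma\times S^1_a]$, $0$ and $\pm[A_0]$. By \eqref{eq:rel}, the image of $[S_a^1]\cdot y$ in $H_*(K_0^n)$ is $\pm w\pm w'$, where the words $w$ and $w'$ differ by interchanging $u$ with a factor $a$. Every such pair of words arises in this way.

The circle $S^1_b$ similarly allows us to interchange $u$ with any factor $b$. These moves connect all words of a given type.

Finally, \eqref{eq:rel} shows that $w_s$ comes from $H_{3s+2}(P_1^n)$. But $D_nP_1\simeq T^{3s}$ has no homology in that degree. The same argument with $P_2$ applies to $w_0$.
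\end{proof}

Let $u^*,a^*,b^*\in H^*(K_0)$ be pulled back from the generators of the first three spheres in $S$. Let $\alpha,\beta$ be commuting variables of degree zero, and put $v=\alpha a^*+\beta b^*$. Define classes $\Phi_j\in H^{3s+2}(K_0^n)$ by
$$
\Phi=\sum_{j=0}^s\alpha^j\beta^{s-j}\Phi_j=\sum_{i=0}^s(-1)^i\,v_0\cdots v_{i-1}\,u^*_i\,v_{i+1}\cdots v_s .
$$
On $A_0$ we have $u^*=\sigma$ and $v=\sigma y$. Here $\sigma$ is the orientation class of $\Sigma$, and $y=\alpha x_a+\beta x_b$, where $x_a,x_b$ are the orientation classes of the two circles. Therefore
\begin{equation}\label{eq:Phi}
\Phi|_{A_0^n}=\prod_{i=0}^s\sigma_i\cdot\sum_{i=0}^s(-1)^i\,y_0\cdots y_{i-1}y_{i+1}\cdots y_s=\prod_{i=0}^s\sigma_i\ \prod_{i=1}^s(y_i-y_0).
\end{equation}

\begin{prop}\label{p:Phi}
For $0<j<s$, the reduction of $\Phi_j$ modulo $q$ lies in the image of $\kappa^*$.
\end{prop}

\begin{proof}
We have $3s+2>2n$. By Remark~\ref{r:D}.5 and Proposition~\ref{p:ker}(a), it is enough to show that $\Phi_j$ vanishes on $\Delta$, $P_1^n$ and $P_2^n$, and that its restriction to $P_0^n$ lies in the image of $\kappa^*$ modulo $q$.

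It vanishes on $\Delta$ because $s\ge2$ and $v^2=0$. It vanishes on $P_1^n$ because $b^*=0$ on $A_1$ and $j<s$. It vanishes on $P_2^n$ because $a^*=0$ on $A_2$ and $j>0$.

Choose a basis $e,f,e',f'$ of $H^1(\Sigma)$ with $ef=e'f'=\sigma$, in which $e,f$ have zero products with $e',f'$. Then
$$
(e_1'-e_0')(f_1'-f_0')\prod_{i=1}^s(e_i-e_0)(f_i-f_0)=2\prod_{i=0}^s\sigma_i .
$$
By \eqref{eq:Phi} and Remark~\ref{r:D}.4, the restriction of $2\Phi_j$ to $P_0^n$ lies in the image of $\kappa^*$. Since $q$ is odd, we are done.
\end{proof}

To put $u,a,b$ in degrees of the same parity, we add a circle. Let $K=K_0\times\Z$, so that $BK=S'\times S^1$ has dimension $10$, and put
$$
\hat u=u\times[\pt],\qquad \hat a=a\times[S^1],\qquad \hat b=b\times[S^1].
$$
For a word $w$, let $\hat w\in H_*(K^n)$ be the corresponding product of these classes.

\begin{prop}\label{p:hat}
If $w$ is a word of type $j$, then $\kappa_*\hat w=\kappa_*\hat w_j$. This class is zero for $j=0$ and for $j=s$. For $0<j<s$ there is a class in $H^*(D_nK;\Z_q)$ that takes the value $1$ on $\kappa_*\hat w_j$ and the value $0$ on $\kappa_*\hat w_{j'}$ for $j'\ne j$.
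\end{prop}

\begin{proof}
We have $D_nK\simeq D_nK_0\times T^s$ and $\kappa_*\hat w=\pm\kappa_*w\times[T^s]$. So Proposition~\ref{p:swap} gives the second claim, and gives the first one up to sign.

Let $\tau$ generate $H^1(S^1)$, and put $\Psi_j=\Phi_j\times\prod_{i=1}^s(\tau_i-\tau_0)$. For $0<j<s$ this class lies in the image of $\kappa^*$ modulo $q$, by Proposition~\ref{p:Phi}. All the classes $\hat w$ come from $(A_0\times S^1)^n$. By \eqref{eq:Phi}, on this space
$$
\sum_j\alpha^j\beta^{s-j}\Psi_j=\varepsilon\prod_{i=0}^s\sigma_i\ \prod_{i=1}^s(y_i-y_0)(\tau_i-\tau_0),
$$
where the sign $\varepsilon$ depends only on $s$. A permutation of the $n$ factors multiplies each of $\prod(y_i-y_0)$ and $\prod(\tau_i-\tau_0)$ by its sign. So the right side is invariant under permutations. The classes $\hat u,\hat a,\hat b$ have even degrees. Hence, to evaluate on $\hat w$, we may assume that $\hat u$ is in position $0$. Then $y_0$ and $\tau_0$ contribute nothing, and the value on a word of type $j$ is $\varepsilon\alpha^j\beta^{s-j}$.

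Thus $\varepsilon\Psi_j$ takes the value $1$ on every word of type $j$ and the value $0$ on all other words. This proves the last claim. As $1\ne-1$ in $\Z_q$, it also excludes the minus sign in the first claim when $0<j<s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Map $Y'=\Sigma\times T^2$ to $A_0\times S^1\subset BK$ by $(x,t,t')\mapsto(x,t,t,t')$. Let $\eta'$ be the pullback to $Y'$ of a line bundle of degree $-p$ over $T^2$. The image of $c(\eta')^{-1}\frown[Y']$ in $H_*(K)$ is
$$
\xi=\hat a+\hat b+p\,\hat u .
$$
It depends only on the oriented bordism class of $Y'$ over $BK\times\C P^\infty$. The group $K$ is finitely presented and $\dim Y'=4$. So surgeries on $0$-spheres and circles turn $(Y',\eta')$ into a bordant pair $(Y,\eta)$ with $Y$ connected and $\pi_1Y=K$. Apply Theorem~\ref{t:main} with $q=p^2$ and $k=5$. Then $d=15\ge\dim BK+4$.

The top component of $\xi^{\times n}$ is $\pm(a+b)^{\times n}\times[T^n]$. It is killed by $\kappa_*$, since $H_n(T^s)=0$. The next component is $p\sum_w\hat w$, where the sum is over all words. The remaining components are divisible by $p^2$. By Proposition~\ref{p:hat},
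$$
\kappa_*\Bigl(p\sum_w\hat w\Bigr)=p\sum_{0<j<s}n\binom sj\,\kappa_*\hat w_j ,
$$
and this class is divisible by $p^2$ if and only if $p$ divides $n\binom sj$ for all $j$ with $0<j<s$. By Lucas' theorem, this happens exactly when $p\mid n$ or $s\in\{1,p,p^2,\ldots\}$. This proves the formula for $\TC_n(X)$.

Since $p$ is odd, the two conditions exclude each other. Therefore
$$
F_X(x)=\frac{15\,x(2-x)}{(1-x)^2}-\frac{x^{p-1}}{1-x^p}-\sum_{j\ge0}x^{p^j}.
$$
By Hadamard's gap theorem, the last series has the unit circle as a natural boundary. Hence so does $F_X$.
\end{proof}

\section{Sequences $\{\TC_n(X)\}$ of aspherical complexes}

For the manifolds of Theorem~\ref{t:B} we have
$$
F_M(x)=\frac{7\,x(2-x)}{(1-x)^2}-\frac{x^{r-1}}{1-x^r}.
$$
This function has a pole at every $r$th root of unity. So the weak form of the conjecture already fails for closed aspherical manifolds. Here $\cat M=7$, while $\TC_{n+1}(M)-\TC_n(M)$ takes each of the values $6$, $7$ and $8$ infinitely often. Thus neither of the inequalities
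$$
\TC_{n+1}(X)\ge\TC_n(X)+\cat X,\qquad \TC_{n+1}(X)\le\TC_n(X)+\cat X
$$
need hold for large $n$. In contrast, the zero-divisor cup-length over a field eventually increases by a constant amount, see \cite{FKS}.

\m It is essential in Theorem~\ref{t:A} that $q$ is not a prime. There is a natural map $D_{n+n'}K\to D_nK\times D_{n'}K$ compatible with $\kappa$. So, by the K\"unneth formula, the set of those $n$ for which $\kappa_*(\xi^{\times n})$ is non-zero modulo a prime is closed under addition. Such a set is eventually periodic.

\m The complex of Theorem~\ref{t:A} is not constructed as a manifold, since the manifold $Y$ used there is not aspherical. We do not know whether $F_M$ is rational for every closed aspherical manifold $M$. By Theorem~\ref{t:B}, the orders of the roots of unity among its poles cannot be bounded in terms of $\dim M$.

\begin{thebibliography}{CCGHV25}

\bibitem[Be07]{Be} Belegradek, I.: Aspherical manifolds with relatively hyperbolic fundamental groups. \emph{Geom. Dedicata} \textbf{129} (2007), 119--144.

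\bibitem[Br99]{Br} Bridson, M.: On the semisimplicity of polyhedral isometries. \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 2143--2146.

\bibitem[CCGHV25]{CCGHV} Cadavid-Aguilar, N.; Cohen, D.; Gonz\'alez, J.; Hughes, S.; Vandembroucq, L.: On the higher topological complexity of manifolds with abelian fundamental group. arXiv:2506.06229.

\bibitem[CD95]{CD} Charney, R.; Davis, M.: Strict hyperbolization. \emph{Topology} \textbf{34} (1995), 329--350.

\bibitem[CV21]{CV} Cohen, D.; Vandembroucq, L.: On the topological complexity of manifolds with abelian fundamental group. arXiv:2104.09466.

\bibitem[CF64]{CF} Conner, P.; Floyd, E.: \emph{Differentiable periodic maps.} Springer-Verlag, Berlin, 1964.

\bibitem[CoF10]{CoF} Costa, A.; Farber, M.: Motion planning in spaces with small fundamental groups. \emph{Commun. Contemp. Math.} \textbf{12} (2010), 107--119.

\bibitem[DJW01]{DJW} Davis, M.; Januszkiewicz, T.; Weinberger, S.: Relative hyperbolization and aspherical bordisms: an addendum to ``Hyperbolization of polyhedra''. \emph{J. Differential Geom.} \textbf{58} (2001), 535--541.

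\bibitem[D19]{D19} Dranishnikov, A.: On dimension of product of groups. \emph{Algebra Discrete Math.} \textbf{28} (2019), 203--212.

\bibitem[D20]{D20} Dranishnikov, A.: On topological complexity of hyperbolic groups. \emph{Proc. Amer. Math. Soc.} \textbf{148} (2020), 4547--4556.

\bibitem[FGLO19]{FGLO} Farber, M.; Grant, M.; Lupton, G.; Oprea, J.: Bredon cohomology and robot motion planning. \emph{Algebr. Geom. Topol.} \textbf{19} (2019), 2023--2059.

\bibitem[FKS20]{FKS} Farber, M.; Kishimoto, D.; Stanley, D.: Generating functions and topological complexity. \emph{Topology Appl.} \textbf{278} (2020), 107235.

\bibitem[FO19]{FO} Farber, M.; Oprea, J.: Higher topological complexity of aspherical spaces. \emph{Topology Appl.} \textbf{258} (2019), 142--160.

\bibitem[Fu98]{Fu} Fulton, W.: \emph{Intersection theory.} Second edition. Springer-Verlag, Berlin, 1998.

\bibitem[G12]{G} Grant, M.: Topological complexity, fibrations and symmetry. \emph{Topology Appl.} \textbf{159} (2012), 88--97.

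\bibitem[HL22]{HL} Hughes, S.; Li, K.: Higher topological complexity of hyperbolic groups. \emph{J. Appl. Comput. Topol.} \textbf{6} (2022), 323--329.

\bibitem[R10]{R} Rudyak, Yu.: On higher analogs of topological complexity. \emph{Topology Appl.} \textbf{157} (2010), 916--920.

\end{thebibliography}
\end{document}
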